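# Exact phase diagram, nucleation time and growth exponent of boundary-driven aggregate condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hopping process with tunable pair-factorized weights between particle reservoirs, whose boundary-induced condensation has so far been known from simulations. We determine its phase diagram exactly, for any drift and system size: either there is an explicit steady state, or the mass grows linearly. For smooth condensates we then derive the sharp exponential order of the lifetime of the supersaturated gas. This identifies the numerically reported critical influx 1.43 as a finite-time nucleation threshold, the true value tending to 1 in large systems. Finally, for symmetric hopping and interaction exponent $1<\beta\le2$, we prove that the mass of a large system grows as $t^{(2\beta-1)/(3\beta-2)}$, and only becomes linear in time once the condensates span the lattice.

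PACS 05.60.-k, 02.50.Ey, 05.70.Fh

Many systems that exchange mass locally end up collecting much of it in a small region. Traffic jams, granular clusters and hubs in networks are familiar examples. Lattice models of hopping particles reduce this phenomenon to a setting in which it can be calculated.

The standard model is the zero-range process (ZRP), whose condensate occupies one site [1]. Nearest-neighbour interactions with a pair-factorized steady state (PFSS) give extended condensates [2] of tunable shape [3]. In an open system the reservoirs can themselves cause a phase transition [4]. Levine *et al.* [5] solved this problem for the ZRP, where strong drive produces growing condensates at the ends. Nagel, Meyer-Ortmanns and Janke [6] studied it numerically for the PFSS process, and their model is the subject of this letter.

A configuration $m\in\Omega=\mathbb N_0^L$, $L\ge2$, has mass $M=\sum_i m_i$ and weight $W(m)=\prod_{i<L}g(m_i,m_{i+1})$, where $g(m,n)=\exp[-|m-n|^\beta-(m^\gamma+n^\gamma)/2]$. Thus $W=e^{-K-V}$ with

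$$K(m)=\sum_{i<L}|m_{i+1}-m_i|^\beta,\qquad V(m)=\sum_i m_i^\gamma-\tfrac12(m_1^\gamma+m_L^\gamma).$$

Throughout, $\beta>0$ and $0<\gamma<1$. Let $e_i$ denote one particle at site $i$. The hopping rate of an occupied site is $u_i=W(m-e_i)/W(m)$, and that of an empty site is zero. We represent the reservoirs by a site $0$ with $e_0=0$ and $u_0=1$. A particle moves from $i$ to $j$ at rate $u_iR_{ij}$, where $R_{i,i+1}=p$ and $R_{i+1,i}=q$ inside the lattice, and

$$R_{01}=p_{\rm in},\quad R_{0L}=q_{\rm in},\quad R_{L0}=p_{\rm out},\quad R_{10}=q_{\rm out}.$$

We assume $p,p_{\rm in},p_{\rm out}>0$, so the process is irreducible. It does not explode, since finitely many particles enter in finite time. *Symmetric* hopping means $p=q=1/2$, $q_{\rm in}=p_{\rm in}$, $q_{\rm out}=p_{\rm out}$. *Totally asymmetric* hopping means $p=1$, $q=q_{\rm in}=q_{\rm out}=0$.

For $\beta=1.2$, $\gamma=0.6$, $L=256$ and times up to $10^8$, ref. [6] found a gas phase and aggregate condensate phases with $M\propto t^\alpha$, $\alpha\approx1$. The transition was placed at $p_{\rm in}=1.43\pm0.02$ for totally asymmetric hopping and at $p_{\rm in}=0.625\,p_{\rm out}$ for symmetric hopping. An earlier simulation had suggested the transition lines of the ZRP [7]. Nagel and Janke [8] extended the study to other boundaries and located the transition by fitting waiting times. We know of no derivation of the transition lines, the waiting time or the growth law for $\beta>1$.

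Our starting point is that the model is a Kelly–Whittle network, whose invariant measure is classical in queueing theory [9]. Let $z_i>0$ be the unique solution of $\sum_i z_iR_{ij}=z_j\sum_kR_{jk}$ with $z_0=1$, and put

$$\pi(m)=W(m)\prod_{i=1}^Lz_i^{m_i}.\tag{1}$$

The jump $y+e_i\to y+e_j$, which we denote by $(y;i,j)$, carries the flux $\pi(y)z_iR_{ij}$. These fluxes balance for each $y$, so $\pi$ solves the stationary master equation. Symmetric hopping has $z_i=p_{\rm in}/p_{\rm out}$ at all sites. Totally asymmetric hopping has $z_i=p_{\rm in}$ for $1\le i<L$ and $z_L=p_{\rm in}/p_{\rm out}$.

The new results come from using $\pi$ where it cannot be normalized. For finitely supported $\psi$, let $\|\psi\|^2=\sum_m\pi(m)\psi(m)^2$ and

$$\mathcal E(\psi)=\tfrac12\sum_{y,i,j}\pi(y)z_iR_{ij}\,[\psi(y+e_j)-\psi(y+e_i)]^2,$$

$$D_n\psi(y)=\max_{1\le i\le\min(n,L)}|\psi(y+e_i)-\psi(y)|.$$

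For $A\subset\Omega$, let $\tau_A$ be the exit time from $A$, and let $\lambda(A)$ be the infimum of $\mathcal E(\psi)/\|\psi\|^2$ over $\psi$ with finite support in $A$. The letters $c,C$ denote positive constants that may change from line to line.

**Lemma 1.**

(i) *If the initial distribution is at most $\kappa\pi$, so is the distribution at every later time. The mean number of jumps $(y;i,j)$ up to time $t$ is then at most $\kappa t\,\pi(y)z_iR_{ij}$.*

(ii) *For finite $B$, $\;P_m(\tau_A>t,\ m(t)\in B)\le[\pi(B)/\pi(m)]^{1/2}e^{-\lambda(A)t}$.*

(iii) *$\|D_n\psi\|^2\le(2n/c_0)\,\mathcal E(\psi)$, where $c_0=\min_{0\le i<L}z_iR_{i,i+1}$.*

*Proof.* Let $\mathcal L_A$ be the generator killed outside a finite set $A$. Stationarity gives $\pi\mathcal L_A\le0$ and $-\langle\psi,\mathcal L_A\psi\rangle_\pi=\mathcal E(\psi)$. Hence $\pi e^{t\mathcal L_A}\le\pi$ and $\|e^{t\mathcal L_A}1_B\|\le e^{-\lambda(A)t}\pi(B)^{1/2}$. Exhaustion by finite sets proves (i) and (ii). For (iii), telescope $\psi(y+e_i)-\psi(y)$ along $e_0,e_1,\dots,e_i$ and use the Cauchy–Schwarz inequality. ∎

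Part (iii) lets us bound $\lambda$ by the path method [10], using paths that simply add particles. No reversibility is needed.

We begin with the phase diagram. For a nonempty interval $I\subset\{1,\dots,L\}$, let $\partial I\in\{0,1,2\}$ be the number of lattice bonds leaving it. Define

$$\Delta=\max_I\Big[\sum_{i\in I}\ln z_i-J\,\partial I\Big],$$

where $J=0,1,\infty$ for $\beta<1$, $\beta=1$, $\beta>1$, respectively, and $\infty\cdot0=0$.

**Theorem 1.** *If $\Delta\le0$, the process is ergodic and its steady state is (1), normalized. If $\Delta>0$, then $\lambda(\Omega)>0$ and almost surely*

$$0<\liminf_{t\to\infty}M(t)/t\le\limsup_{t\to\infty}M(t)/t<\infty.$$

*If also $\beta>1$, then $\max_{i,j}|m_i(t)-m_j(t)|\le Ct^{1/\beta}$ with probability tending to one.*

*Proof.* Let $\Delta\le0$. We claim that $\sum_im_i\ln z_i-K(m)$ is bounded above. For $\beta<1$ this holds because every $z_i\le1$. For $\beta=1$ the expression is the sum of $\sum_{i\in I}\ln z_i-\partial I$ over the connected components $I$ of all level sets $\{i:m_i\ge k\}$, $k\ge1$. For $\beta>1$ we have $\sum_i m_i\ln z_i\le m_1\Delta+CK^{1/\beta}$. In all cases $\pi\le Ce^{-V}$ is summable, and ergodicity follows from irreducibility and non-explosion.

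Let $\Delta>0$ be attained at $I$. Adding $r$ particles to every site of $I$ raises $V$ by at most $Lr^\gamma$. It raises $K$ by at most $r^\beta\partial I$ if $\beta\le1$. If $\beta>1$, then $I$ is the whole lattice and $K$ is unchanged. We can therefore fix $r$ such that $\pi(y+r1_I)\ge4\pi(y)$ for all $y$. This gives $\|\psi(\cdot+r1_I)\|\le\|\psi\|/2$, and so

$$\|\psi\|\le2\|\psi(\cdot+r1_I)-\psi\|.$$

Join $y$ to $y+r1_I$ in $r$ rounds, each adding one particle to every site of $I$ in order of increasing $y_i$. Along this path $K\le K(y)+C$. For $\beta\le1$ this follows from subadditivity. For $\beta>1$ the lower end of each bond is raised first, and $|d-1|^\beta\le d^\beta+1$ for integers $d\ge0$.

Hence $\pi\ge c\pi(y)$ along the path. Each configuration lies on a bounded number of these paths, so $\|\psi\|\le C\|D_L\psi\|$. Lemma 1(iii) gives $\lambda(\Omega)>0$.

Since $\pi(M\le N)\le Ce^{CN}$, Lemma 1(ii) yields $P(M(t)\le ct)\le Ce^{-ct}$ for small $c$. The Borel–Cantelli lemma at integer times, together with the law of large numbers for the injections, gives the bounds on $M(t)/t$. Finally, for any $C$ the weight $\pi(M\le Ct,\ K>C't)$ tends to zero if $C'$ is large, so Lemma 1(i) proves the last assertion. ∎

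For $\beta<1$ we recover the ZRP criterion $\max_iz_i\le1$, as argued in ref. [8]. For smooth condensates, $\beta>1$, the transition lines are

$$p_{\rm in}=p_{\rm out}\quad\text{(symmetric)},\qquad p_{\rm in}=p_{\rm out}^{1/L}\quad\text{(totally asymmetric)}.\tag{2}$$

They depend on neither $\beta$ nor $\gamma$. In the totally asymmetric case there is no growth for $p_{\rm out}<p_{\rm in}\le p_{\rm out}^{1/L}$, where the ZRP has a condensate growing at the exit. Above the lines the condensate eventually covers the whole lattice, so the distinction between entrance and exit condensates is transient.

The second line in (2) tends to 1, well below the observed 1.43. To explain the gap we compute how long the gas survives. Let $\beta>1$, fix $p_{\rm out}$, and put $\mu=\ln(p_{\rm in}/p_{\rm out})$ for symmetric and $\mu=\ln p_{\rm in}$ for totally asymmetric hopping. For $\mu>0$ the critical droplet has height and width scales

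$$h=\mu^{-1/(1-\gamma)},\qquad w=h^{1-\gamma/\beta}.$$

Set $a=1-1/\beta$, $c_\beta=\beta(\beta-1)^{-a}$, $f(s)=s^\gamma-s$ and $\sigma(s)=c_\beta\int_0^sf^a$. The barrier will turn out to be

$$S=\sigma(1)\,wh^\gamma=\frac{c_\beta}{1-\gamma}\,\mathrm B\Big(\frac{1+a\gamma}{1-\gamma},\,1+a\Big)\,\mu^{-(1+a\gamma)/(1-\gamma)},\tag{3}$$

where $\mathrm B$ is Euler's beta function.

**Theorem 2.** *Let $\mu\downarrow0$, with $L/w\to\infty$ and $\ln L=o(S)$. Start from the supersaturated gas, that is, from $\pi$ conditioned on $\max_im_i\le h/2$. For fixed $b\ge1$ let $T_b$ be the first time at which $\max_im_i\ge bh$. For both types of hopping,*

$$\ln T_b\,/\,S\to1\quad\text{in probability}.$$

*If $L=o(S)$, the same holds for an initially empty lattice.*

Since $b$ is arbitrary, growth far beyond the critical size meets no higher barrier. This is the weak-field regime of droplet theory [11], treated rigorously for Ising Glauber dynamics in ref. [12]. Here the dynamics conserves mass in the bulk and may be irreversible. We borrow two devices. One is the Modica–Mortola [13] use of Young's inequality,

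$$x^\beta+v\ge c_\beta\,x\,v^a\qquad(x,v\ge0),\tag{4}$$

with equality for $(\beta-1)x^\beta=v$. The other is superimposing a growing droplet on an arbitrary configuration, as in Ising metastability [14].

*Proof.* Put $U(k)=k^\gamma-\mu k=h^\gamma f(k/h)$ and $F(m)=K(m)+\sum_iU(m_i)$. Whenever $\max_im_i\le bh+1$, we have $\ln\pi=-F+O(h)$, the error coming from the two end sites. Note that $h=o(S)$, $w\ln h=o(S)$ and $S=o(h^\beta)$.

*Lower bound.* Fix $s\in(1/2,1)$ and let $A=\{\max_im_i\le sh\}$. On $A$ we have $U(m_i)\ge c_sm_i^\gamma$ with $c_s=1-s^{1-\gamma}$. We claim that for fixed $s'\in(0,s]$,

$$\pi\big(A\cap\{\max\nolimits_im_i\ge s'h-1\}\big)\le\pi(A)\,e^{-[\sigma(s')-o(1)]wh^\gamma}.\tag{5}$$

Take $m$ in this event and a site $x$ with $m_x\ge s'h-1$. Let $I$ be the maximal interval around $x$ on which $m_i>h^{1/\beta}$. Let $\Phi$ be $\sum_{i\in I}U(m_i)$ plus the terms of $K$ from all bonds touching $I$.

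Fix a small $\delta>0$. If one of these bonds has a step larger than $\delta h$, then $\Phi\ge(\delta h)^\beta\gg S$. If $m_i\ge\delta h$ on the whole lattice, then $\Phi\ge cLh^\gamma\gg S$. Otherwise the profile descends from $x$ to a value below $\delta h$, in steps of at most $\delta h$. Apply (4) to each step and the term $U$ of the site preceding it. This gives

$$\Phi\ge c_\beta wh^\gamma\Big[\int_\delta^{s'-1/h}f^a-\omega(\delta)\Big],$$

where $\omega$ is the modulus of continuity of $f^a$ on $[0,1]$. As $\delta$ is arbitrary, $\Phi\ge\Phi_0=[\sigma(s')-o(1)]wh^\gamma$ uniformly in $m$.

Emptying $I$ gives $m'\in A$ with $F(m')\le F(m)-\Phi+2h$. For any fixed $\epsilon\in(0,1)$ it follows that

$$\pi(m)\le\pi(m')\,e^{Ch-(1-\epsilon)\Phi_0}\prod_{i\in I}e^{-\epsilon c_sm_i^\gamma}.$$

Now sum over $m'$, over at most $L^2$ intervals, and over the occupations in $I$. For small $\mu$ we have $\sum_{k>h^{1/\beta}}e^{-\epsilon c_sk^\gamma}\le1$. Letting $\epsilon\to0$ proves (5).

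By (5) with $s'=1/2$, the initial distribution is at most $2\pi/\pi(A)$. Leaving $A$ requires a jump $(y;i,j)$ with $y\in A$ and $y_j>sh-1$. Since $\sum_{i,j}z_iR_{ij}\le CL$, Lemma 1(i) and (5) with $s'=s$ give

$$P(T_b\le t)\le t\,e^{-[\sigma(s)-o(1)]wh^\gamma}.$$

Letting $s\uparrow1$ proves the lower bound. For the empty start we lose a factor $\pi(A)\le e^{O(h+L)}$, which is $e^{o(S)}$ if $L=o(S)$.

*Upper bound.* Write $x_+=\max(x,0)$. Let $\varphi$ decrease from $\varphi(0)=b$ according to $(\beta-1)|\varphi'|^\beta=f(\varphi)_++\delta$. It reaches zero after a finite distance, beyond which we set it to zero. By the equality case of (4),

$$\int\big[|\varphi'|^\beta+f(\varphi)_+\big]\le c_\beta\int_0^b(f_++\delta)^a,$$

and the right side tends to $\sigma(1)$ as $\delta\to0$.

Put $\theta_j=\lceil h\varphi((j-1)/w)\rceil$, and let $n=O(w)$ be the last index with $\theta_n>0$. For small $\mu$ we have $n<L$. Rounding is negligible because $h/w\to\infty$. For any $\epsilon>0$, Riemann sums therefore give, for small $\delta$ and then small $\mu$,

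$$G(\theta):=K(\theta)+\sum_jU(\theta_j)_+\le(1+\epsilon)S.$$

We slide this profile in from the left, through the stages $(\theta_{n-k+1},\dots,\theta_n,0,\dots)$, $k=0,\dots,n$. To pass from stage $k$ to stage $k+1$, fill the sites $k+1,k,\dots,1$ in this order, one particle at a time. Each profile $\eta$ on the way is a final segment of $\theta$ with one intermediate value inserted or prepended. Splitting a monotone step does not increase $K$, and $U\le h^\gamma$. Hence $G(\eta)\le G(\theta)+h^\gamma$.

Let $A_b=\{\max_im_i<bh\}$ and $y\in A_b$. Follow the path of sitewise maxima $y\vee\eta$, which ends outside $A_b$. With $y\wedge\eta$ the sitewise minimum, convexity of $|\cdot|^\beta$ gives

$$F(y\vee\eta)+F(y\wedge\eta)\le F(y)+F(\eta).$$

Concavity of $U$ gives $F(y\wedge\eta)\ge\sum_i\min(0,U(\eta_i))$. Together these yield $F(y\vee\eta)-F(y)\le G(\eta)$.

The path has at most $N=n(bh+1)$ steps. For each $\eta$, the map $y\mapsto y\vee\eta$ is at most $(bh+2)^n$-to-one. For $\psi$ supported in $A_b$, the Cauchy–Schwarz inequality along the path therefore gives

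$$\|\psi\|^2\le N^2(bh+2)^n\,e^{(1+\epsilon)S+Ch}\,\|D_n\psi\|^2.$$

By Lemma 1(iii), $\lambda(A_b)\ge e^{-(1+\epsilon+o(1))S}$. Every $m\in A_b$ satisfies $\ln[\pi(A_b)/\pi(m)]\le CLh^\beta=e^{o(S)}$. Lemma 1(ii) now shows that $P(T_b>e^{(1+2\epsilon)S})\to0$. ∎

To leading order, a run of duration $t$ thus sees condensation only if $S<\ln t$. For $\beta=1.2$ and $\gamma=0.6$, eq. (3) reads $S\approx1.082\,\mu^{-11/4}$. The apparent threshold for totally asymmetric hopping is then

$$p_{\rm in}^{\rm app}(t)\approx\exp\big[(1.082/\ln t)^{4/11}\big].$$

This equals 1.45 at $t=10^7$ and 1.43 at $t=10^8$, the two ends of the time window of ref. [6]. No parameter is fitted. However, $h$ is only about 13 here and Theorem 2 does not quantify the corrections, so the closeness of the agreement is partly fortuitous. Equation (3) also explains why the observed lines move with $\beta$ and $\gamma$ while the true lines (2) do not.

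The symmetric line $p_{\rm in}=0.625\,p_{\rm out}$ of ref. [6] is excluded by Theorem 1. Reference [8] shows a gas at $p_{\rm in}=1.25$, $p_{\rm out}=1$, which suggests that the inverse ratio 1.6 was meant. That value lies above the true line, as a nucleation threshold must.

We turn to the growth of the condensates. The constants in Theorem 1 depend on $L$, so it does not describe condensates that are still narrow compared with the system. For symmetric hopping the next result covers both regimes.

**Theorem 3.** *Consider symmetric hopping with fixed $p_{\rm in}>p_{\rm out}$ and $1<\beta\le2$, starting from the empty lattice. Put*

$$\ell=\min\big(L,\ t^{(\beta-1)/(3\beta-2)}\big).$$

*For every $\epsilon>0$ there is $C$ such that, for all $L\ge2$ and $t\ge C$, with probability at least $1-\epsilon$,*

$$\frac{t}{C\ell}\le M(t)\le\frac{Ct}{\ell},\qquad\frac{t}{C\ell^2}\le\max_im_i(t)\le\frac{Ct}{\ell^2},$$

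*and at most a fraction $\epsilon$ of the particles lie farther than $C\ell$ from the ends.*

In a large system the growth exponent is therefore

$$\alpha=\frac{2\beta-1}{3\beta-2}<1.\tag{6}$$

For $\beta=1.2$, mass, height and width grow as $t^{7/8}$, $t^{3/4}$ and $t^{1/8}$. The linear law $M\asymp t/L$ takes over only at times of order $L^8$.

The reason is as follows. Put $z=e^\mu=p_{\rm in}/p_{\rm out}$ and $\nu=(2\beta-1)/(\beta-1)$. Balancing $K$ against $\mu M$ shows that a condensate of width $\ell$ holds a mass of order $\ell^\nu$. Diffusion feeds it at a rate of order $1/\ell$, so $\ell^{\nu+1}\sim t$. The main step of the proof establishes this feeding rate without assuming any shape or local equilibrium. From here on, constants do not depend on $L$ or $t$.

**Lemma 2.** *In the setting of Theorem 3 there are $c_1>0$ and $N_0$ such that $\lambda(\{K\le c_1N^\nu\})\ge c_1/N$ for all integers $N_0\le N\le L$. Moreover, $\lambda(\Omega)\ge c_1/L$.*

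*Proof.* For $1<\beta\le2$, the derivative of $|x|^\beta$ is Hölder continuous with exponent $\beta-1$ and constant at most $2\beta$. Hence $K(y+\eta)\le K(y)+\nabla K(y)\cdot\eta+2K(\eta)$. With $v_i(y)=\mu-\partial_iK(y)$ we obtain, for $\eta\in\Omega$,

$$\ln\frac{\pi(y+\eta)}{\pi(y)}\ge v(y)\cdot\eta-\Gamma(\eta),\qquad\Gamma(\eta)=2K(\eta)+\sum_i\eta_i^\gamma.\tag{7}$$

We shall add triangular droplets $\theta^x_i=(r-|i-x|)_+$, $1\le i\le L$. Each has at most $r^2$ particles and $\Gamma(\theta^x)\le6r^{1+\gamma}$. Fix the integer $r$ so large that $s_*=\mu r^2/32$ satisfies $e^{6r^{1+\gamma}-s_*}\le s_*/4$. Take $N\ge N_0=8r$ and let $x$ range over $-r<x\le N+r$. There are at most $2N$ such positions, and all droplets lie in the first $2N$ sites.

*Step 1: a droplet is favourable on average over its position.* Let $s_x(y)=v(y)\cdot\theta^x$ and $\Theta=\sum_x\chi(x)\theta^x$, with a cutoff $0\le\chi\le1$.

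For the first assertion take $A=\{K\le c_1N^\nu\}$ and $\chi(x)=\min(1,(1-x/N)_+)$. Then $\sum_i\Theta_i\ge r^2N/4$ and $K(\Theta)\le2N(r^2/N)^\beta$. For $y\in A$, Hölder's inequality gives

$$|\nabla K(y)\cdot\Theta|\le\beta K(y)^{1-1/\beta}K(\Theta)^{1/\beta}\le4c_1^{1-1/\beta}r^2N.$$

For small $c_1$ it follows that $\sum_x\chi(x)s_x=v\cdot\Theta\ge\mu r^2N/8=4Ns_*$.

For the second assertion take $A=\Omega$, $N=L$ and $\chi=1$. Then $\Theta_i=r^2$ for all $i$, so $\nabla K\cdot\Theta=0$ and the same lower bound holds. In both cases

$$Z(y):=\sum_x(s_x-s_*)_+\ge2Ns_*\qquad(y\in A).$$

*Step 2: choice of the position.* Choose $x$ with probability $\omega_x(y)=(s_x-s_*)_+/Z(y)$. By (7) and the choice of $r$,

$$\omega_x(y)\pi(y)\le\frac{(s_x-s_*)_+\,e^{6r^{1+\gamma}-s_x}}{2Ns_*}\,\pi(y+\theta^x)\le\frac{\pi(y+\theta^x)}{8N}.$$

Thus $\sum_{y\in A,x}\omega_x(y)\pi(y)\psi(y+\theta^x)^2\le\|\psi\|^2/4$. For $\psi$ supported in $A$, the triangle inequality gives

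$$\|\psi\|^2\le4\sum_{y\in A,\,x}\omega_x(y)\pi(y)\,[\psi(y+\theta^x)-\psi(y)]^2.\tag{8}$$

*Step 3: building the droplet.* Add the particles of $\theta^x$ in order of decreasing $v_i(y)$. The square in (8) is at most $r^2\sum_\eta[D_{2N}\psi(y+\eta)]^2$, where $\eta$ runs over the partial droplets. The terms with $\eta=0$ contribute at most $C\|D_{2N}\psi\|^2$, because $\sum_x\omega_x=1$.

If $\eta\ne0$ and $\omega_x>0$, the ordering ensures $v\cdot\eta\ge s_x/r^2$, while $\Gamma(\eta)\le C$. By (7),

$$\omega_x(y)\pi(y)\le\frac{s_x\,e^{C-s_x/r^2}}{2Ns_*}\,\pi(y+\eta)\le\frac CN\,\pi(y+\eta).$$

A given configuration $y+\eta$ arises from at most $CN$ pairs $(x,\eta)$. Therefore $\|\psi\|^2\le C\|D_{2N}\psi\|^2\le CN\mathcal E(\psi)$. The finitely many sizes $L<N_0$ are covered by Theorem 1. ∎

*Proof of Theorem 3.* We use repeatedly that $\ell^\nu\le t/\ell$ and $t/\ell\ge t^{3/4}$.

*First moment.* Let $d_i=\min(i,L+1-i)-1+1/(2p_{\rm out})$, which is comparable to the distance from the nearer reservoir, and let $Q=\sum_id_im_i$. Hopping and removal give $Q$ a non-positive drift, since $d$ is concave and $(d_2-d_1)/2\le p_{\rm out}d_1$. Injection contributes $2p_{\rm in}d_1=z$. So $Q(m(s))+z(t-s)$ is a non-negative supermartingale for $s\le t$. With probability at least $1-\epsilon/2$, $Q$ therefore stays below $Q_*=2zt/\epsilon$ up to time $t$.

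For any $\xi>0$, the number of configurations with $Q\le Q_*$ is at most $e^{\xi Q_*}\prod_i(1-e^{-\xi d_i})^{-1}\le e^{\xi Q_*+C/\xi}$. Taking $\xi=t^{-1/2}$ bounds it by $e^{C\sqrt t}$.

*Upper bounds.* We combine an energy bound with interpolation, in the spirit of Kohn and Otto [15]. Suppose $Q\le Q_*$. Any block of $\lfloor\ell\rfloor$ consecutive sites has $\sum d_i\ge c\ell^2$, so it contains a site with $m_i\le Ct/\ell^2$. Hölder's inequality on such blocks gives

$$\max_im_i\le Ct/\ell^2+\ell^{1-1/\beta}K^{1/\beta},\qquad M\le Ct/\ell+2\ell\max_im_i,\tag{9}$$

where the second bound uses $Q$ to control the mass beyond distance $\ell$. By Young's inequality and $\ell^\nu\le t/\ell$, we get $\mu M\le C_1t/\ell+K/2$. Consequently

$$\pi(m)\le e^{C_1t/\ell-K(m)/2}\qquad(Q\le Q_*).$$

Put $K_*=4(C_1+1)t/\ell$ and $A=\{Q\le Q_*,\ K\le K_*\}$. Consider a jump $(y;i,j)$ from $A$ into $\{K>K_*\}$. It has $Q(y)\le Q_*$, and there are at most $Ct$ possible $i$. For large $t$ it also has $K(y)\ge K_*/2$, because one particle changes $K^{1/\beta}$ by at most 2. By Lemma 1(i), the mean number of such jumps up to time $t$ is at most $Ct^2e^{C\sqrt t-t/\ell}$.

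Hence $P(\tau_A\le t)\le\epsilon/2+o(1)$, uniformly in $L$. On $A$, both upper bounds follow from (9).

*Lower bounds.* Take $N=\lceil C_2t^{1/(\nu+1)}\rceil$ with $C_2$ large. If $N\le L$, then $K_*\le c_1N^\nu$ and the first part of Lemma 2 applies. Otherwise $L\le C\ell$ and the second part applies. Either way $\lambda(A)\ge c_2/\ell$. Lemma 1(ii) gives

$$P\Big(\tau_A>t,\ M(t)\le\frac{c_2t}{\mu\ell}\Big)\le\exp\Big[C\sqrt t-\frac{c_2t}{2\ell}\Big]\to0.$$

This is the lower bound on $M$. On $A$, the mass beyond distance $C_3\ell$ from the ends is at most $Ct/(C_3\ell)$, which is below $\epsilon M$ for large $C_3$. The remaining mass occupies $O(\ell)$ sites, which gives the lower bound on the height. ∎

The implementation of the boundary matters as well. References [6,8] also consider *fixed* boundaries, where the end sites interact with an outer occupation $m_\infty$. With removal proportional to the hopping rate, as above, this multiplies $W$ by $g(m_1,m_\infty)g(m_L,m_\infty)$, and (1) remains stationary. For $\beta>1$ and fixed $L$, the gradient energy is now at least $c(\max_im_i)^\beta-C$, which dominates every term linear in $m$. Hence $\pi$ is summable for all rates, and the condensates observed with these boundaries must eventually stop growing.

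In summary, we have replaced the numerical phase diagram of the open PFSS process by an exact criterion. For smooth condensates the true transition is hidden by a nucleation barrier, whose leading exponent and amplitude are given by (3). For symmetric hopping and $1<\beta\le2$, the aggregate condensates of a large system grow with the sublinear exponent (6), which varies continuously with the interaction.

Several questions remain open. Theorem 3 fixes the scales of the condensate but not its limiting shape, and its lower bounds use $\beta\le2$. For totally asymmetric hopping at fixed $p_{\rm in}>1$, the balance $M\sim\ell^\nu$ with a constant feeding rate suggests a width $t^{(\beta-1)/(2\beta-1)}$, which we have not proved. Nor have we derived the subcritical bulk density seen in ref. [6]. Both seem to require control of the local currents inside the condensate.

**References**

[1] M. R. Evans and T. Hanney, J. Phys. A **38** (2005) R195.

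[2] M. R. Evans, T. Hanney and S. N. Majumdar, Phys. Rev. Lett. **97** (2006) 010602.

[3] B. Wacław, J. Sopik, W. Janke and H. Meyer-Ortmanns, Phys. Rev. Lett. **103** (2009) 080602; J. Stat. Mech. (2009) P10021.

[4] J. Krug, Phys. Rev. Lett. **67** (1991) 1882.

[5] E. Levine, D. Mukamel and G. M. Schütz, J. Stat. Phys. **120** (2005) 759.

[6] H. Nagel, H. Meyer-Ortmanns and W. Janke, arXiv:1507.06157.

[7] H. Nagel, D. Labavić, H. Meyer-Ortmanns and W. Janke, arXiv:1506.01636.

[8] H. Nagel and W. Janke, arXiv:1508.00619.

[9] F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979); P. Whittle, *Systems in Stochastic Equilibrium* (Wiley, 1986); R. Serfozo, *Introduction to Stochastic Networks* (Springer, 1999), ch. 1.

[10] M. Jerrum and A. Sinclair, SIAM J. Comput. **18** (1989) 1149; P. Diaconis and D. Stroock, Ann. Appl. Probab. **1** (1991) 36.

[11] J. S. Langer, Ann. Phys. (N.Y.) **41** (1967) 108.

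[12] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194** (1998) 389.

[13] L. Modica and S. Mortola, Boll. Un. Mat. Ital. B **14** (1977) 285.

[14] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).

[15] R. V. Kohn and F. Otto, Commun. Math. Phys. **229** (2002) 375.
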